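\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper,text={16.5cm,25.2cm},centering]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\RP}{\mathbb{RP}^2}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\UW}{UW}

\title{Uniform foliations, Reeb components and virtually free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed $3$-manifold carries a uniform foliation with Reeb components if and only if its fundamental group is virtually free. This settles a question of Lema, which refines one of Fenley and Potrie. The obstruction comes from a sharp inequality valid in every dimension: the supremum of the diameters of the leaves of a codimension one foliation is at least the Urysohn $2$-width of the manifold.
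\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a codimension one foliation of a compact connected manifold $M$, and let $\widetilde\F$ be its lift to the universal cover $\widetilde M$. One calls $\F$ \emph{uniform} when the Hausdorff distance between any two leaves of $\widetilde\F$ is finite.

On closed $3$-manifolds, Reebless uniform foliations were studied by Thurston \cite{Th97}. Fenley and Potrie proved that they are $\mathbb R$-covered, and asked whether the Reebless hypothesis is automatic when $\pi_1(M)$ is infinite \cite[Theorem 1.1 and Question 1]{FP}. Lema \cite{Le} showed that it is not: there are uniform foliations with Reeb components on all connected sums of copies of $S^1\times S^2$ and manifolds with finite fundamental group. His main theorem says that the Reeb components of a uniform foliation, if there are any, meet every $\pi_1$-injective immersed closed surface of genus $g\geq1$. He left the following problem open \cite[Question 3.4]{Le}, and we know of no later progress on it.

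\begin{ques}\label{ques}
Can an irreducible $3$-manifold with infinite fundamental group carry a uniform foliation with Reeb components?
\end{ques}

Our main result is the following. The manifold may have boundary, each component of which is a leaf or is transverse to the foliation.

\begin{thm}\label{thm:main}
Let $\F$ be a foliation of a compact $3$-manifold $M$ whose fundamental group is not virtually free. Then some leaf of $\widetilde\F$ is unbounded. Consequently, if $\F$ is uniform, it has no Reeb components.
\end{thm}

A virtually free group contains no closed surface group of genus $g\geq1$. So in the presence of a surface as in Lema's theorem, a uniform foliation has no Reeb components at all. For closed manifolds the hypothesis on the group is optimal:

\begin{thm}\label{thm:class}
For a closed $3$-manifold $M$, orientable or not, the following are equivalent:
\begin{enumerate}
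\item $M$ has a uniform foliation with Reeb components;
\item $\pi_1(M)$ is virtually free;
\item $M$ is a connected sum of manifolds with finite fundamental group, $S^2$-bundles over $S^1$, and copies of $\RP\times S^1$;
\item $M$ has a $C^\infty$ uniform foliation with Reeb components.
\end{enumerate}
\end{thm}

Thus, among closed manifolds, the answer to Question \ref{ques} is no, with the single, non-orientable exception of $\RP\times S^1$. Together with \cite{FP}, we also get that every uniform foliation of a closed $3$-manifold outside the list (3) is $\mathbb R$-covered.

Theorem \ref{thm:main} rests on a fact which involves neither Reeb components nor the dimension. The \emph{Urysohn $k$-width} $\UW_k(W)$ of a metric space is the infimum of the numbers $w$ such that $W$ has an open cover of multiplicity at most $k+1$ by sets of diameter at most $w$. Diameters of leaves are always measured in the ambient manifold.

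\begin{thm}\label{thm:cover}
Let $\F$ be a codimension one foliation of a connected Riemannian manifold $W$ without boundary, and let $\varepsilon>0$. Then $W$ is the union of three open sets, each connected component of which lies in the $\varepsilon$-neighborhood of a single leaf. In particular,
\[
\sup_{L\in\F}\diam L\ \geq\ \UW_2(W).
\]
\end{thm}

\begin{coro}\label{coro:asph}
Let $M$ be a closed oriented $n$-manifold, $n\geq3$, with a map of nonzero degree to a closed oriented aspherical $n$-manifold. Then every codimension one foliation of $M$ has a leaf whose lifts to $\widetilde M$ are unbounded.
\end{coro}

Finally, Theorem \ref{thm:cover} is sharp, and the restriction on the group disappears in high dimensions.

\begin{thm}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item For every closed connected Riemannian manifold $N$,
\[
\UW_2(N)=\inf_{\F}\ \sup_{L\in\F}\ \diam \mathrm{pr}(L),
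\]
where $\F$ ranges over the $C^\infty$ codimension one foliations of $N\times S^1$ and $\mathrm{pr}$ is the projection to $N$.
\item For $n\geq5$, every finitely presented group is the fundamental group of a closed $n$-manifold with a $C^\infty$ codimension one foliation $\F$ such that all leaves of $\widetilde\F$ are bounded.
\end{enumerate}
\end{thm}

Taking the circle very short in (1) shows that the inequality of Theorem \ref{thm:cover} cannot be improved by any factor. Taking $N$ to be a flat $2$-torus, for which $\UW_2=0<\UW_1$, shows that two open sets do not suffice.

The idea behind Theorem \ref{thm:cover} is to remove closures of leaves one at a time, and to record the length of the transverse gap that is left through each point. These lengths decrease, and we compare them with an \emph{increasing} sequence of thresholds. The walls along which a length equals its threshold are then pairwise disjoint, and each piece of wall follows a single leaf. The walls give one open set and the regions between them give another. The third surrounds the plaques where the lengths jump. The observation that short gaps follow a leaf is the one underlying Dippolito's octopus decomposition \cite{Di}.

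\section{Preliminaries}

\subsection{Foliations}\label{ss:fol}
Foliations have codimension one and class $C^{1,0+}$: the leaves are $C^1$ and tangent to a continuous hyperplane field. This is the setting of \cite{FP}, and it includes that of \cite{Le}. Compact manifolds are assumed connected, and their covers carry lifted metrics. Our general reference is \cite{CC}.

\begin{defn}
A foliation $\F$ of a compact manifold has \emph{bounded lifts} if every leaf of $\widetilde\F$ is a bounded set. No common bound is required.
\end{defn}

Such a foliation is uniform. We will use the following partial converse.

\begin{lemma}[{\cite[Lemma 3.1]{FP}, \cite[Lemma 3.1]{Le}}]\label{lemma:FP}
A uniform foliation with a Reeb component on a compact $3$-manifold has bounded lifts.
\end{lemma}

Every foliation $\F$ admits a smooth transverse one-dimensional foliation $\T$, tangent to the boundary components that are transverse to $\F$. Each point lies in a \emph{box}, that is, a chart $\Delta\times(-1,1)$, with $\Delta$ a disk or a half-disk, in which the plaques of $\F$ are horizontal and those of $\T$ are vertical \cite[Section 5.1]{CC}. Along a boundary leaf $F$ we may attach an \emph{external collar} $F\times[0,\infty)$, on which $\F$ and $\T$ are the two product foliations. After this, only transverse boundary remains.

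\subsection{Turbulization}
An embedded closed transversal $\tau$ with orientable normal bundle has a tubular neighborhood $D^{n-1}\times S^1$ foliated by disks. Turbulizing along $\tau$ inserts a Reeb component around $\tau$ and makes the punctured disks spiral onto its boundary \cite[Example 3.3.11]{CC}. For a $C^\infty$ foliation this can be done so that the new compact leaf has holonomy infinitely tangent to the identity. Cutting and regluing along such leaves yields $C^\infty$ foliations \cite[Section 3.4]{CC}.

Turbulization never joins two different leaves. So if, in some regular cover, $\tau$ lifts to closed curves and all leaves are bounded, then all leaves in that cover remain bounded.

\subsection{Aspherical manifolds}
The next statement is a standard argument from width theory, in the spirit of Gromov \cite{Gr}.

\begin{prop}\label{prop:degree}
Let $f:N\to P$ be a map of nonzero degree between closed oriented $n$-manifolds, with $n\geq3$ and $P$ aspherical. Let $\widehat N\to N$ be the pullback of the universal cover of $P$, and $\hat f:\widehat N\to\widetilde P$ the lifted map. Then $\widehat N$ is not a union of three open sets whose components have $\hat f$-images of uniformly bounded diameter.
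\end{prop}

\begin{proof}
The map $\hat f$ is proper and has nonzero degree. Since $\widetilde P$ is contractible and cocompact, for every $r$ there is $R$ such that each ball of radius $r$ contracts in the concentric ball of radius $R$.

Suppose the three sets exist. The nerve $Z$ of the family of their components is a countable complex of dimension at most $2$. A partition of unity subordinate to the three sets gives a map $\kappa:\widehat N\to Z$. Define $\psi:Z\to\widetilde P$ by sending the vertex $V$ to a point of $\hat f(V)$, and extending over each edge and triangle by a Lipschitz map, with images of uniformly bounded diameter. Then $\psi\kappa$ is at bounded distance from $\hat f$.

Triangulate $\widehat N$ so that both maps send each simplex to a set of diameter at most $1$. Working skeleton by skeleton, we get a homotopy between them whose tracks have uniformly bounded diameter. This homotopy is proper, so $\psi\kappa$ has nonzero degree and is onto. But the image of $\psi$ has measure zero, because $n\geq3$.
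\end{proof}

\subsection{Virtually free fundamental groups}
We collect the classical $3$-manifold topology that we need; see \cite{He}. Finite groups count as virtually free and as virtually cyclic.

\begin{prop}\label{prop:top}
Let $M$ be a compact $3$-manifold.
\begin{enumerate}
\item Suppose that $M$ is orientable and that the fundamental group of each boundary component has virtually cyclic image in $\pi_1(M)$. If $\pi_1(M)$ is not virtually free, then $M$ has a closed aspherical connected summand.
\item If $M$ is closed and irreducible, and $\pi_1(M)$ is infinite and virtually free, then $M\cong\RP\times S^1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take the prime decomposition, and cut the summands with boundary along compressing disks for as long as possible. Suppose that a resulting piece has a boundary component of positive genus. By the loop theorem, the group of this surface injects in $\pi_1(M)$. It is also conjugate into the image of the group of a component of $\partial M$, contrary to the hypothesis. So these pieces are balls, and $\pi_1(M)$ is the free product of a free group and the groups of the closed irreducible summands. A finite free product of finite and cyclic groups is virtually free. Hence one of these summands has infinite fundamental group, and it is aspherical by the sphere theorem.

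(2) By Kneser--Haken finiteness there is a maximal family of disjoint, pairwise non-parallel, two-sided projective planes. Let $Q$ be a piece of $M$ cut along this family. The planes are $\pi_1$-injective, so $\pi_1(Q)$ injects in $\pi_1(M)$.

The projective plane theorem \cite{Ep} says that, given a proper $\pi_1$-submodule of $\pi_2(Q)$, some embedded sphere or two-sided projective plane represents a class outside it. In $Q$, spheres bound balls and such planes are boundary parallel. Therefore $\partial Q$ generates the module $\pi_2(Q)$. Capping off a component of the orientation cover of $Q$ with balls thus gives a closed manifold with $\pi_2=0$. Its group is virtually free, so it is not aspherical, and hence $\pi_1(Q)$ is finite.

In particular the family is nonempty. A compact non-orientable $3$-manifold with finite fundamental group and no boundary spheres has group $\mathbb Z/2$ and is bounded by two projective planes \cite{Ep}. By the Poincar\'e conjecture \cite{MT} and Livesay's theorem that involutions of $S^3$ with two fixed points are standard \cite{Liv}, it is $\RP\times[0,1]$. So $M$ is an $\RP$-bundle over the circle, and every such bundle is trivial.
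\end{proof}

\section{Some remarks on gaps}\label{sec:gaps}

In this section $W$ is a connected foliated manifold whose boundary, if any, is transverse to $\F$. We fix $\T$ as in Section \ref{ss:fol} and a complete Riemannian metric. Unit speed paths along $\T$ are then defined for all time. We only use boxes whose vertical arcs have length less than $1$.

Let $X\subset W$ be closed and saturated, that is, a union of leaves of $\F$. From a point $x\notin X$, follow $\T$ in both directions until $X$ is first met. We call the resulting path the \emph{gap} of $X$ through $x$, and write $\ell_X(x)$ for its length. Thus $\ell_X(x)=\infty$ if $X$ is never met in one of the directions. We put $\ell_X=0$ on $X$. Let $E_X\subset X$ be the set of endpoints of gaps of length at least $1$, infinite gaps included.

\begin{lemma}\label{lemma:gaps}
\leavevmode
\begin{enumerate}
\item The function $\ell_X:W\setminus X\to(0,\infty]$ is continuous. If the gap through $x$ is finite, the gaps through nearby points end on the same plaques as it does.
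\item Every path-connected subset of $\{0<\ell_X<2\}$ lies in the $2$-neighborhood of a single leaf of $X$.
\item Every point of $X\setminus E_X$ has a neighborhood on which $\ell_X<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Orient $\T$ near $x$. For $y$ near $x$, let $\gamma_y$ be the unit speed path along $\T$ starting at $y$, and $s(y)\in(0,\infty]$ the first time it meets $X$. As $X$ is closed, $s$ is lower semicontinuous. This gives continuity at $x$ if $s(x)=\infty$.

If $s(x)<\infty$, take a box in which $\gamma_x$ moves upwards and $\gamma_x(s(x))$ has height $0$. Since $X$ is a union of plaques, we can shrink the box so that its lower half misses $X$. Fix a small $\delta>0$. For $y$ close to $x$, the path $\gamma_y$ avoids $X$ up to time $s(x)-\delta$, when it is in the lower half of the box. It reaches the upper half by time $s(x)+\delta$. So it first meets $X$ on the plaque of height $0$, and $|s(y)-s(x)|<\delta$. The same applies in the other direction.

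(2) Fix a point of the set and a direction of $\T$ there. Transport this direction along any path in the set. By (1), the corresponding endpoint of the gap moves locally within a plaque, so it stays in one leaf.

(3) Take a box around $x\in X\setminus E_X$. If it contains a plaque of $X$ above $x$, then $\ell_X<1$ between this plaque and that of $x$. Otherwise a gap starts upwards from $x$, and it has length less than $1$. By (1), applied at an interior point of this gap, so do the gaps that start upwards from nearby points of the plaque of $x$. The lower side is treated in the same way.
\end{proof}

Now choose leaves $L_1,L_2,\dots$ whose union is dense in $W$, and set
\[
X_i=\overline{L_1\cup\dots\cup L_i},\qquad \ell_i=\ell_{X_i},\qquad H=\overline{\textstyle\bigcup_i E_{X_i}}.
\]
The sets $X_i$ are saturated. With $X_0=\emptyset$, we have $\infty=\ell_0\geq\ell_1\geq\ell_2\geq\cdots$.

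\begin{lemma}\label{lemma:finite}
Every point lies in a box $O$ such that $\ell_i<1$ on $O$ for all large $i$, and $H\cap O$ is contained in finitely many plaques.
\end{lemma}

\begin{proof}
Take a box $\Delta\times(-1,1)$ in which the point has height $0$. By density, some $X_m$ contains plaques at heights $a<0<b$. Put $O=\Delta\times(a,b)$. For $i\geq m$ we have $\ell_i<1$ on $O$.

Vertical arcs have length less than $1$, so a point of $E_{X_i}$ in $\Delta\times(-1,1)$ lies on the highest or the lowest plaque of $X_i$ there. For $i\geq m$ these plaques are outside $O$. Hence $O\cap\bigcup_iE_{X_i}$ lies in at most $2m$ plaques. Their union is closed in $O$, so it contains $H\cap O$.
\end{proof}

\begin{lemma}\label{lemma:bound}
If a foliation of a compact manifold $M$ has bounded lifts, then the leaves of $\widetilde\F$ have uniformly bounded diameter.
\end{lemma}

\begin{proof}
The statement does not depend on the metric, so we take one that is a product near the boundary leaves. Let $W$ be $M$ with product external collars attached along these leaves. The added leaves also have bounded lifts. By Lemma \ref{lemma:finite}, there is $m$ with $\ell_m<1$ on $M$. Deck transformations are isometries, so the lifts of $L_1,\dots,L_m$ have diameter at most some $D$.

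A path in a leaf can be pushed to nearby leaves, so the union of the leaves of diameter greater than $D$ is open. Thus all leaves in the preimage $\widetilde X$ of $X_m$ have diameter at most $D$. Any other leaf in $\widetilde M$ is a path-connected subset of $\{0<\ell_{\widetilde X}<1\}$. By Lemma \ref{lemma:gaps}(2), its diameter is at most $D+4$.
\end{proof}

\section{Constructions}

\subsection{Dimension three}
Following \cite{Le}, a \emph{transverse unknot} is a closed transversal that bounds an embedded disk. Our first construction supplies the non-orientable summands. It uses surgery along Reeb components, as in \cite{Lic}, and is akin to Lema's foliation of the solid torus \cite[Construction 4.10]{Le}.

\begin{cons}\label{cons:bundle}
We build a $C^\infty$ foliation with bounded lifts and a transverse unknot on both $S^2$-bundles over $S^1$ and on $\RP\times S^1$.

Let $F$ be $S^2$ or $\RP$, and let $F'=F\#T^2$. Let $a,b\subset F'$ be the two coordinate circles of $T^2$, which cross once. Let $\mu:F'\to F'$ be the identity or, for the twisted $S^2$-bundle, the reflection $(x,y)\mapsto(x,-y)$ of $T^2$. In each case $\mu$ preserves $a$ and $b$. Choose closed $1$-forms $\omega_a,\omega_b$ on $F'$ whose restrictions to $a$ and $b$ respectively never vanish. Choose bump functions $\lambda_a,\lambda_b$ with disjoint supports in $(0,1)$, nonzero at $1/3$ and $2/3$ respectively. The form
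\[
dt+\lambda_a(t)\,\omega_a+\lambda_b(t)\,\omega_b
\]
is nonsingular and integrable. It defines a foliation of the mapping torus of $\mu$, for which $F'\times\{0\}$ is a leaf and the curves $a\times\{1/3\}$ and $b\times\{2/3\}$ are transverse. Turbulize along both curves. Then reglue the two Reeb components so that their meridians go to the slopes given by the level surfaces. Call the result $M$.

In $M$, the levels $1/3$ and $2/3$ are replaced by their compressions along $a$ and $b$, which are copies of $F$. They cut $M$ into two pieces. Each is $F'\times[0,1]$ with a $2$-handle attached along $a$ on one side and along $b$ on the other. Since $a$ and $b$ cross once, the handles cancel and each piece is $F\times[0,1]$. So $M$ is an $F$-bundle over the circle. It is orientable exactly when the mapping torus is, so we obtain all three bundles.

The leaf $F'\times\{0\}$ cobounds with a fiber. Its lifts therefore cut the cyclic cover $F\times\mathbb R$ into compact saturated pieces. As $\pi_1(F)$ is finite, the foliation has bounded lifts. A parallel copy of $a$ at level $1/3$, just outside the turbulized tube, is a transverse unknot.
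\end{cons}

\begin{prop}\label{prop:exist}
Every manifold listed in Theorem \ref{thm:class}(3) has a $C^\infty$ uniform foliation with Reeb components.
\end{prop}

\begin{proof}
Each summand has a $C^\infty$ foliation with bounded lifts and a transverse unknot. For the bundles this is Construction \ref{cons:bundle}. For finite fundamental group, use the foliation given by an open book, and a meridian of the binding \cite[Construction 4.7]{Le}.

These properties pass to connected sums by \cite[Remark 4.4 and Lemma 4.5]{Le}, whose argument we recall. Turbulize along unknots $K_i\subset M_i$, for $i=1,2$, and delete the interiors of the new Reeb components, obtaining $N_i$. Gluing $N_1$ to $N_2$ so as to exchange meridians and longitudes gives $M_1\#M_2$. The homomorphisms from $\pi_1(N_i)=\pi_1(M_i)*\mathbb Z$ to $\pi_1(M_1\#M_2)$ and to $\pi_1(M_i)$ have the same kernel, the normal closure of the meridian. So each lift of $N_i$ is a copy of its preimage in $\widetilde M_i$, where leaves are relatively compact. A longitude of $K_1$ outside the turbulized tube is again a transverse unknot.

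A last turbulization along a transverse unknot creates a Reeb component and keeps the lifts bounded.
\end{proof}

\subsection{Foliations with small leaves}
The next proof uses two devices from Thurston's work \cite{Th76}; see also \cite[Section 2.3]{Me}. Holonomy along an extra circle makes critical points harmless, and a handle in the leaves absorbs a commutator.

\begin{prop}\label{prop:small}
Let a closed manifold $N$ be covered by open sets $U_0,U_1,U_2$. Then $N\times S^1$ has a $C^\infty$ foliation such that each leaf projects into a component of some $U_j$, and some circle $\{x\}\times S^1$ is a transversal.
\end{prop}

\begin{proof}
Take a smooth partition of unity $(\rho_j)$ subordinate to the cover. Put $\zeta=e^{2\pi i/3}$ and $h=\sum_j\rho_j\zeta^j:N\to\mathbb C$. Then $h(N\setminus U_j)$ lies in the side of the triangle $1,\zeta,\zeta^2$ opposite to $\zeta^j$.

By Sard's theorem, choose a small closed disk $D$ of regular values of $h$ near $0$. Let $\theta$ be the angle around its center. Choose three regular values of $\theta\circ h$ close to the arguments of $-1,-\zeta,-\zeta^2$. They divide the circle of angles into open arcs $I_j$, and the plane into closed sectors $S_j\ni\zeta^j$. We have
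\[
h^{-1}(D\cup S_j)\subset U_j .
\]
The critical values of $\theta\circ h$ form a compact set $K\subset I_0\cup I_1\cup I_2$. Since $N$ is closed, $h$ is not a submersion, so $h(N)\not\subset D$. Pick $x$ with $h(x)\notin D$ and $\theta(h(x))\in\bigcup I_j$, and add this angle to $K$.

Choose a smooth vector field $v$ on the circle, compactly supported in $\bigcup I_j$ and nonzero on $K$. Choose a diffeomorphism $\beta$, compactly supported in $\bigcup I_j$, that moves the support of $v$ off itself. Write $v-\beta_*v=\phi(\theta)\partial_\theta$. Then $\phi\neq0$ on $K$. The time-one map of this field is $[\alpha,\beta]$, where $\alpha$ is the time-one map of $v$.

We now define a foliation $\mathcal G$ of $\mathbb C\times S^1$, with $z$ the coordinate on $S^1=\mathbb R/\mathbb Z$. Outside $V=D\times S^1$ it is given by $d\theta=\phi(\theta)\,dz$. Tie a small trefoil in the core of $V$, and let $\nu$ be a thin open tube around the resulting knot. The trefoil is fibered of genus one, and a connected sum of fibered links is fibered. So $\theta|_{\partial V}$ extends to a fibration of $V\setminus\nu$ over the circle. Its fiber $\Sigma$ is a torus with two holes, one on $\partial V$ and one on $\partial\nu$.

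Over each $I_j$ this fibration is a product $\Sigma\times I_j$. Foliate the product by suspending the representation of $\pi_1(\Sigma)$ that sends the generators of the handle to $\alpha|_{I_j}$ and $\beta|_{I_j}$, the inner boundary to the identity, and the outer boundary to the commutator. The suspension can be chosen to agree with $d\theta=\phi\,dz$ near $\partial V$, and with the fibration near $\partial\nu$ and near the ends of $I_j$. Finally, spin the leaves along $\partial\nu$ and put a Reeb component in $\bar\nu$. The three dividing angles give leaves, and spinning joins no leaves. So every leaf of $\mathcal G$ lies in some $(D\cup S_j)\times S^1$.

The map $h\times\mathrm{id}$ is transverse to $\mathcal G$. Indeed, over $V$ it is a submersion, and elsewhere the form $d(\theta\circ h)-\phi(\theta\circ h)\,dz$ has no zeros because $\phi\neq0$ on $K$. The pullback of $\mathcal G$ is the required foliation.
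\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
Embed a finite simplicial $2$-complex $Z$ with the given group $G$ in $\mathbb R^n$, and let $N$ be the boundary of a smooth regular neighborhood. The codimension is at least $3$, so the projection $N\to Z$ is an isomorphism on $\pi_1$. In the barycentric subdivision of $Z$, the open stars of the barycenters of the $j$-simplices are pairwise disjoint. Let $U_j\subset N$ be the preimage of their union. Proposition \ref{prop:small} gives a foliation of $N\times S^1$ whose leaves lift to bounded sets in $\widetilde N\times S^1$.

Turbulize along $\{x\}\times S^1$ and delete the interior of the Reeb component, obtaining $M_1$. Do the same along a closed transversal in $S^3\times S^{n-3}$, foliated by the pullback of the Reeb foliation of $S^3$. This gives a simply connected manifold $Q$. Both $M_1$ and $Q$ are bounded by a leaf $S^{n-2}\times S^1$, and we glue them to form $M$. By van Kampen's theorem, $\pi_1(M)=(G\times\mathbb Z)/\mathbb Z=G$. The universal cover of $M$ is the preimage of $M_1$ in $\widetilde N\times S^1$, with a copy of $Q$ attached to each boundary leaf. All its leaves are relatively compact.
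\end{proof}

\section{Proof of Theorem \ref{thm:cover}}

We keep the notation of Section \ref{sec:gaps}. The last assertion below is needed only for manifolds with boundary.

\begin{prop}\label{prop:cover}
There are open sets $U_0,U_1,U_2$ covering $W$, each component of which lies in the $2$-neighborhood of a single leaf. Moreover, $U_1\subset\bigcup_i\{1<\ell_i<2\}$.
\end{prop}

\begin{proof}
\emph{The set $U_0$.} By Lemma \ref{lemma:finite}, for each leaf $L$ the sets $H\cap L$ and $H\setminus L$ are closed in $W$. Hence the open set
\[
O_L=\bigl\{x: d(x,H\cap L)<\min\bigl(1,d(x,H\setminus L)\bigr)\bigr\}
\]
contains $H\cap L$; here the distance to the empty set is infinite. The sets $O_L$ are pairwise disjoint, and $O_L$ lies in the $1$-neighborhood of $L$. Let $U_0\supset H$ be their union.

\emph{The set $U_1$.} Put $W'=W\setminus H$. By Lemma \ref{lemma:gaps}(1) and (3), the functions
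\[
u_i=\max(\ell_i,1):W'\to[1,\infty]
\]
are continuous. Choose numbers $1=t_0<t_1<t_2<\dots<2$, and pairwise disjoint open intervals $J_i\subset(1,2)$ with $t_i\in J_i$ for $i\geq1$. For $i\geq1$ define the open sets
\[
A_i=\{x\in W':u_i(x)\in J_i\},\qquad
B_i=\{x\in W':u_{i-1}(x)>t_{i-1},\ u_i(x)<t_i\}.
\]
The $A_i$ are pairwise disjoint, since for $j>i$ we have $u_j\leq u_i$, while $J_j$ lies to the right of $J_i$. On $A_i$ we have $1<\ell_i<2$. So by Lemma \ref{lemma:gaps}(2), each component of $A_i$ lies in the $2$-neighborhood of a leaf. Let $U_1=\bigcup A_i$.

\emph{The set $U_2$.} The $B_i$ are pairwise disjoint, since on $B_i$ we have $u_{j-1}\leq u_i<t_i\leq t_{j-1}$ for $j>i$. Let $U_2=\bigcup B_i$. Consider a component $C$ of $B_i$, and its subset
\[
C'=\{x\in C:\ell_i(x)=\ell_{i-1}(x)\}.
\]
Since $\ell_{i-1}>1$ on $C$, this subset is also defined by $u_i=u_{i-1}$, so it is closed in $C$. At a point of $C'$ we have $1<\ell_i<2$, and the gaps of $X_i$ and $X_{i-1}$ coincide. By Lemma \ref{lemma:gaps}(1), the gaps of both sets through nearby points end on the same plaques, so they coincide too. Thus $C'$ is open, and there are two cases.

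If $C'=C$, then $C\subset\{1<\ell_i<2\}$ and Lemma \ref{lemma:gaps}(2) applies.

If $C'=\emptyset$, then $\ell_i(x)<\ell_{i-1}(x)$ for every $x\in C$. So either $x$ itself or an endpoint of the gap of $X_i$ through $x$ belongs to $X_i\setminus X_{i-1}\subset\overline{L_i}$. As $\ell_i(x)<2$, the set $C$ lies in the $2$-neighborhood of $L_i$.

\emph{The three sets cover $W$.} Let $x\in W'$. We have $u_0(x)=\infty$, and $u_i(x)=1$ for large $i$ by Lemma \ref{lemma:finite}. Take the first $i$ with $u_i(x)\leq t_i$. Then $x\in A_i$ if equality holds, and $x\in B_i$ otherwise.
\end{proof}

Theorem \ref{thm:cover} follows by applying the proposition to a complete metric which is at least $(2/\varepsilon)^2$ times the given metric tensor.

\begin{proof}[Proof of Corollary \ref{coro:asph}]
Let $f:M\to P$ be the given map, which we may take smooth, and define $\hat f:\widehat M\to\widetilde P$ as in Proposition \ref{prop:degree}. Suppose that $\F$ has bounded lifts. By Lemma \ref{lemma:bound}, the leaves in $\widetilde M$ have diameter at most some $D$. The same then holds in each component of $\widehat M$. By Theorem \ref{thm:cover}, $\widehat M$ is covered by three open sets whose components have diameter at most $D+2$. Since $\hat f$ is Lipschitz, this contradicts Proposition \ref{prop:degree}.
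\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
For the inequality $\leq$, apply Theorem \ref{thm:cover} to $N\times S^1$ and intersect the components of the three sets with a slice $N\times\{z\}$.

Conversely, take a finite open cover of $N$ of multiplicity at most $3$ by sets of diameter at most $w$, and map $N$ to its nerve by a partition of unity. Let $U_j$ be the preimage of the union of the open stars, in the barycentric subdivision, of the barycenters of the $j$-simplices. Each component of $U_j$ lies in a member of the cover. Proposition \ref{prop:small} now gives a foliation whose leaves project to sets of diameter at most $w$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:class}}

To handle transverse boundary we need one more fact about gaps.

\begin{lemma}\label{lemma:torus}
In the setting of Section \ref{sec:gaps}, suppose that $\T$ is oriented and that $T$ is a torus component of $\partial W$. For every closed saturated set $X$, the finite values of $\ell_X$ on $T$ are bounded.
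\end{lemma}

\begin{proof}
We may assume that $X$ meets $T$. We first show that $\{\ell_X=\infty\}\cap T$ is open in $T$. Suppose that the forward orbit of $x\in T$ under the flow of $\T$ misses $X$; the backward case is symmetric. An orbit that passes close enough to $X$ crosses it, so the $\omega$-limit set of $x$ also misses $X$. By Schwartz's theorem \cite{Sc}, a minimal set of a nonsingular $C^2$ flow on a torus is a periodic orbit or the whole torus. Hence this $\omega$-limit set contains a periodic orbit $c$, disjoint from $X$.

Let $r$ be the return map on a short arc transverse to $c$. It is increasing and fixes the point $0$ corresponding to $c$. Let $y$ be near $0$. If $|r(y)|\leq|y|$, the forward orbit of $y$ stays near $c$. If $|r(y)|\geq|y|$, its backward orbit does. So $\ell_X=\infty$ near $c$, which settles the case $x\in c$.

If $x\notin c$, its forward orbit contains points $y$ arbitrarily close to $0$. The backward orbit of such a point contains $x$, so $|r(y)|<|y|$ once $y$ is close enough to $0$. This is an open condition. Hence the forward orbits of all points near $x$ are trapped near $c$ and miss $X$. This proves openness.

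It follows that $\{\ell_X<\infty\}\cap T$ is compact. The midpoints of the finite gaps of length at least $2$ avoid an open neighborhood of $X$, namely the union of the boxes that meet $X$. So those in $T$ lie in a compact subset of $\{0<\ell_X<\infty\}$, on which $\ell_X$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lemma:FP}, it suffices to prove the first assertion. Suppose that $\F$ has bounded lifts and that $\pi_1(M)$ is not virtually free. Both properties pass to finite covers, so we may assume that $M$ is oriented and $\F$ is cooriented. If $M$ is closed, Proposition \ref{prop:top}(1) gives an aspherical summand. The degree one map onto this summand contradicts Corollary \ref{coro:asph}.

Assume now that $\partial M\neq\emptyset$. A boundary leaf has compact lifts, so its group has finite image in $\pi_1(M)$. A transverse boundary component is a torus, and it is not $\pi_1$-injective. Otherwise it would lift to a properly embedded plane foliated by relatively compact curves, which Poincar\'e--Bendixson theory forbids. So its group has virtually cyclic image. By Proposition \ref{prop:top}(1), $M$ has a closed aspherical summand $P$.

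Glue handlebodies to $\partial M$ to get a closed oriented manifold $N$. There is a smooth degree one map $f:N\to P$ that is constant on a neighborhood of the handlebodies. Let $\hat f:\widehat N\to\widetilde P$ be as in Proposition \ref{prop:degree}, and let $\widehat M\subset\widehat N$ be the preimage of $M$. The components of $\partial\widehat M$ are compact. Let $W$ be $\widehat M$ with external collars along its boundary leaves, and extend $\hat f|_{\widehat M}$ to be constant on each collar. By Lemma \ref{lemma:bound}, the leaves of $W$ have $\hat f$-images of diameter at most some $D$.

We claim that the leaves $L_i$ and a complete metric on $W$ can be chosen so that $\hat f$ is $1$-Lipschitz and
\begin{equation}\label{eq:bdry}
\ell_i(x)\in[0,1)\cup\{\infty\}\qquad\text{for all }x\in\partial\widehat M\text{ and all }i.
\end{equation}
List each boundary leaf $F$ before any other leaf of its collar. Then $X_i$ either contains $F$ or misses the whole collar, so $\ell_i$ equals $0$ or $\infty$ on $F$.

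Next, start with any complete metric for which $\hat f$ is $1$-Lipschitz, and let $T$ be a transverse boundary torus. By Lemma \ref{lemma:finite}, $\ell_i<1$ on $T$ for all but finitely many $i$. By Lemma \ref{lemma:torus}, the finite values of all the $\ell_i$ on $T$ therefore have a common bound. Shrink the metric in a compact collar of $T$ on which $\hat f$ is constant, so that this bound becomes less than $1$. Do so for every $T$, using lifts of fixed disjoint collars in $M$. The map $\hat f$ remains $1$-Lipschitz. The metric remains complete, because a path of finite length has bounded $\hat f$-image and so meets only finitely many of these collars. This proves the claim.

Apply Proposition \ref{prop:cover} and put $V_j=U_j\cap\widehat M$. The components of the $V_j$ have $\hat f$-images of diameter at most $D+4$, and $V_1$ misses $\partial\widehat M$ by \eqref{eq:bdry}. Extend $V_0$ and $V_2$ as products over an open collar of $\partial\widehat M$ inside the handlebodies. This does not change the images of their components. Add the interiors of the handlebodies to $V_1$. They form new components, each of which is mapped to a point. We obtain three open sets that cover $\widehat N$ and contradict Proposition \ref{prop:degree}.
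\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Theorem \ref{thm:main} gives (1)$\Rightarrow$(2). If (2) holds, each prime summand of $M$ has virtually free fundamental group, and is either irreducible or an $S^2$-bundle over the circle. Proposition \ref{prop:top}(2) then gives (3). Proposition \ref{prop:exist} gives (3)$\Rightarrow$(4), and (4)$\Rightarrow$(1) is immediate.
\end{proof}

\end{document}
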